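\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}
\numberwithin{equation}{subsubsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
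\newcommand{\sK}{\mathsf K}
\newcommand{\VdR}{\mathbf V_{\mathrm{dR}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\RZ}{\mathrm{RZ}}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Components of special cycles: the sharp range]{Components of special cycles on Shimura varieties:\\ the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madapusi proved that the non-degenerate part of a special cycle of codimension $r\le (n-4)/2$ on an $n$-dimensional GSpin Shimura variety has a normal special fiber whose components match those of the generic fiber. We determine exactly which special cycles have this property, in every codimension and at every self-dual prime. In particular, the optimal bound on $r$ is $(n-1)/2$. We also describe how the property fails for the other cycles, and prove irreducibility results for the moduli of lattice polarized K3 surfaces in all characteristics.
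\end{abstract}

\maketitle

\section*{Introduction}

This paper decides when the reduction mod $p$ of a special cycle on a GSpin Shimura variety is normal and has the same components as the generic fiber. Madapusi~\cite{Mad} showed that this is so when the codimension is small enough. We give a necessary and sufficient condition, which applies in every codimension and allows $p=2$.

We begin with an application. Let $P$ be an even lattice of signature $(1,\rho-1)$, and let $h\in P$ be primitive with $h^2>0$. Let $\mathsf M_{P,h}$ be the moduli stack over $\Z$ of K3 surfaces with an isometric embedding of $P$ in the Picard lattice that is saturated at every geometric point and takes $h$ to an ample class. Write $\ell_p(P)$ for the dimension of $(P^\vee/P)\otimes\F_p$.

\begin{introthm}\label{thm:k3}
If $\rho+\ell_p(P)\le 19$, then $\mathsf M_{P,h,\overline\F_p}$ has at most as many irreducible components as $\mathsf M_{P,h,\C}$. If $\rho\le 9$, then every non-empty fiber $\mathsf M_{P,h,\F_p}$ is geometrically irreducible.
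\end{introthm}

The case $\rho=1$ is~\cite[Theorem 1]{Mad}. Certain lattices of higher rank are treated, away from some primes, in~\cite{ACV}. See~\cite{BBV} for such moduli stacks over $\Z$.

For the main result, let $V_\Z$ be a quadratic lattice of signature $(n,2)$, with $n\ge1$, that is self-dual at $p$. Let $\cS_K$ be the smooth model over $\Z_{(p)}$ of its GSpin Shimura variety, of level $K=K_pK^p$. For a positive definite lattice $\Lambda$ of rank $r$, the special cycle $\mathcal Z_K(\Lambda)\to\cS_K$ parameterizes isometric embeddings of $\Lambda$ in the lattice of special endomorphisms of the Kuga--Satake abelian scheme. Let
\[
Z={}^\circ\mathcal Z_K(\Lambda)\subset \mathcal Z_K(\Lambda)
\]
be the open locus where this embedding has saturated image. When $r\le(n-4)/2$, \cite[Theorem 2]{Mad} asserts the following three properties, of which the first two come from~\cite{HMP,HM}.
\begin{enumerate}[label=(P\arabic*)]
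\item $Z$ is normal, and flat over $\Z_{(p)}$ of relative dimension $n-r$.
\item $Z_{\overline\F_p}$ is normal, of pure dimension $n-r$.
\item The natural map $\pi_0(Z_{\overline\F_p})\to\pi_0(Z_{\overline\Q})$ is a bijection.
\end{enumerate}
These properties turn out to be governed by the radical $R$ of the quadratic space $\Lambda/p\Lambda$. Set
\[
t=\dim R,\qquad s=n+2-r-t .
\]
For $p$ odd, $t$ is the minimal number of generators of the $p$-part of $\Lambda^\vee/\Lambda$.

\begin{introthm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $r+t\le n-1$ (that is, $s\ge3$), or if $t=0$, then \textup{(P1)}, \textup{(P2)} and \textup{(P3)} hold.
\item In every other case with $Z_\Q\neq\emptyset$, at least one of \textup{(P2)} and \textup{(P3)} fails for all sufficiently small $K^p$.
\item In particular, \textup{(P1)--(P3)} hold whenever $r\le (n-1)/2$. For every $V_\Z$ and every $r$ with $n/2\le r\le n-1$, there is a lattice $\Lambda$ of rank $r$ for which \textup{(P3)} fails for all sufficiently small $K^p$.
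\end{enumerate}
\end{introthm}

We can also say what happens outside this range. The formula $q(\bar\lambda)=Q(\lambda)/p \bmod p$ defines a quadratic form $q$ on $R$. When $s=2$, we call $\Lambda$ \textbf{split} if $(\Lambda/p\Lambda)/R$ is Witt equivalent to $V_\Z/pV_\Z$.

\begin{introthm}\label{thm:boundary}
Suppose that $Z_\Q\ne\emptyset$, $r\le n-1$ and $s\le2$. Then $s\ge0$, and $Z$ is a flat local complete intersection over $\Z_{(p)}$. Moreover:
\begin{enumerate}
\item If $s=2$, then $Z$ is normal and $Z_{\overline\F_p}$ is reduced and non-empty. This fiber is smooth if $q=0$, and is not normal if $q\ne0$.
\item If $s=2$ and $\Lambda$ is split, then exactly two irreducible components of $Z_{\overline\F_p}$ lie over each component of $Z_{\overline\Q}$. They meet if and only if $q\neq0$.
\item In the remaining cases $Z_{\overline\F_p}$ is entirely supersingular. If it is non-empty, the ratio of its number of irreducible components to $|\pi_0(Z_{\overline\Q})|$ is unbounded as $K^p$ shrinks. Nevertheless, \textup{(P3)} holds if $s=2$, $q\ne0$ and $p$ is odd.
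\item If $s\le1$, then $Z_{\overline\F_p}$ is nowhere reduced. If $s=1$, then $Z$ is normal. If $s=0$, then $Z$ is not normal at any point of its special fiber.
\end{enumerate}
\end{introthm}

For example, the modular curve $Y_0(p^a)$, with $a\ge1$, is a special divisor on a product of two modular curves, with $s=2$. The special fiber of $Z$ sees only the two reduced components of its Katz--Mazur model~\cite{KM}, and these meet in $Z$ only for $a=1$.

For $p$ odd, we obtain in this way an exact criterion for (P3) taken by itself; see Remark~\ref{rem:P3}. For $p=2$ we do not decide (P3) by itself in the supersingular cases with $q\neq0$. Theorem~\ref{thm:main} has no such exception.

The proof in~\cite{Mad} is an induction on the discriminant of $\Lambda$ by means of $p$-Hecke correspondences in characteristic $p$. Ours runs as follows:
\begin{itemize}
\item Along the singular locus, the Hodge line is trapped in a horizontal subbundle of rank at most $t$. A Kodaira--Spencer argument of the kind introduced by Ogus~\cite{Og79,Og01} then bounds the singular and non-ordinary loci.
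\item The generic fiber of $Z$ is a union of Shimura varieties for a smaller quadratic space $U$. We show that, at infinite level, the components of the $p$-adic ordinary locus within each geometric component are indexed by the isotropic lines in $U_{\Q_p}$. As in~\cite{Mad}, the inputs are the compactifications of~\cite{MP19} and the use of CM points due to Chai~\cite{Chai} and Hida~\cite{Hida}. The Hecke operators at $p$, however, now act only in characteristic $0$.
\item We identify the lines that belong to the tube of $Z_{\overline\F_p}$, and count their orbits under the level subgroup.
\end{itemize}
The second step is related to the results on Igusa varieties in~\cite{vHX,KS}, which we do not use. For the components of the complex fiber itself, see~\cite{Lud}.

The paper is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:local} treats the local structure of $Z$.
\item Section~\ref{sec:ord} computes the components of ordinary loci at arbitrary level.
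\item Section~\ref{sec:main} combines the two to prove the three theorems.
\end{itemize}

\section*{Conventions}

\begin{enumerate}
\item We set $k=\overline\F_p$ and $W=W(k)$, with Frobenius $\sigma$, and we fix an isomorphism $\C\simeq\C_p$. A bar over a lattice or vector denotes reduction mod $p$. We set $m=n-r$, so that $t=m+2-s$. We write $G=\GSpin(V)$ with $V=V_\Z\otimes\Q$, and $N=V_\Z\otimes\Z_p$, and $\Lambda_p=\Lambda\otimes\Z_p$. The spinor norm is denoted $\nu$.
\item For a quadratic form $Q$ we set $[x,y]=Q(x+y)-Q(x)-Q(y)$. A \textbf{hyperbolic pair} consists of isotropic vectors $e,f$ with $[e,f]=1$. The \textbf{radical} of a quadratic space $M$ over a perfect field is the subspace $\rad M=\{x: Q(x)=0,\ [x,M]=0\}$. Its formation commutes with extension of perfect fields. The Clifford algebra is $C=C^+\oplus C^-$.
\item \textbf{Witt's theorem} means the following~\cite[\S4]{Kn}: an isometry between direct summands of a self-dual quadratic module over a local ring extends to an isometry of the module.
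\item We have $K_p=\GSpin(N)(\Z_p)$, and $K^p$ is neat and stabilizes $C(V_\Z)\otimes\widehat\Z^p$. Since (P1)--(P3) pass to stack quotients by finite groups, Theorem~\ref{thm:main}(1) follows without neatness.
\item Suppose that $Z$ is flat and $Z_k$ is reduced. Since $Z_\Q$ is smooth, $Z_\cO$ is then normal for the ring of integers $\cO$ of any finite extension of $W[1/p]$. The map in (P3) is $\pi_0(Z_k)\to\pi_0(Z_\cO)=\pi_0(Z_{\overline\Q})$, for $\cO$ large.
\end{enumerate}

\section{Local structure of special cycles}\label{sec:local}

\subsection{Background on lattices and deformation theory}

\begin{lemma}\label{lem:lattice}
Suppose that $\Lambda_p$ is a direct summand of $N$, with orthogonal complement $L$. Then $\rad\bar L=R$ inside $\bar N$, and $\dim \bar L/R=s$. The form induced on $R$ by $Q|_L/p$ is $-q$.
\end{lemma}
\begin{proof}
The spaces $\bar L$ and $\bar\Lambda$ are each other's orthogonal complements, so both radicals consist of the isotropic vectors in $\bar L\cap\bar\Lambda$. If $y\in L$ and $\lambda\in\Lambda_p$ are congruent mod $p$, then $Q(y)+Q(\lambda)=Q(y-\lambda)\in p^2\Z_p$.
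\end{proof}

If $Z_\Q\neq\emptyset$, then such an embedding of $\Lambda_p$ exists, and so $s\ge0$.

\begin{remark}\label{rem:maximal}
For $\lambda\in\Lambda$, the form $Q$ is integral on $\Lambda+\Z p^{-1}\lambda$ exactly when $\bar\lambda\in R$ and $q(\bar\lambda)=0$. So $\Lambda$ is maximal at $p$ if and only if $q$ is anisotropic. In this case saturation at $p$ is automatic. Saturation away from $p$ is an open and closed condition, so $Z$ is then finite over $\cS_K$.
\end{remark}

\subsubsection{}\label{facts}
We recall the standard facts that we need; see~\cite[\S\S4--5]{MP16}, and~\cite[\S4.3]{AGHM} and~\cite[\S\S6--7]{HMP} for all $p$. Let $\cA\to\cS_K$ be the Kuga--Satake abelian scheme. The map $\mathcal Z_K(\Lambda)\to\cS_K$ is finite and unramified, and its generic fiber is smooth of pure dimension $m$. On $\cS_K$ there is a self-dual quadratic bundle with connection $\VdR$, containing the isotropic Hodge line $\cF$.
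\begin{enumerate}[label=(D\arabic*)]
\item For $x\in\cS_K(k)$, the crystalline realization $D=\mathbf V_{\mathrm{cris},x}$ has reduction $\mathbf V_{\mathrm{dR},x}$. There is an isometry $D\simeq W\otimes N$ under which the Frobenius $\Phi$ of $D[1/p]$ is $b\sigma$, with $b\in\SO(N)(W[1/p])$. For some hyperbolic pair $e,f\in D$ with orthogonal complement $D^0$, we have
\[
\Phi^{-1}D=Wp^{-1}e\oplus D^0\oplus Wpf .
\]
\item The image of $p\Phi^{-1}D$ in $\bar D$ is $\cF_x=k\bar e$. The image of $p\Phi D$ is the fiber of a horizontal isotropic line bundle $\cC$ on $\cS_{K,k}$, the conjugate line. The point $x$ is ordinary if and only if $[\cF_x,\cC_x]\neq0$.
\item The connection identifies the tangent bundle of $\cS_K$ with $\mathrm{Hom}(\cF,\cF^\perp/\cF)$.
\item The realizations of a special endomorphism are fixed by $\Phi$, horizontal, and orthogonal to $\cF$. Its deformation locus is cut out by one equation. It lifts along a tangent vector exactly when it remains orthogonal to the deformed Hodge line.
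\end{enumerate}

\begin{notation}
Fix $z\in Z(k)$ over $x$. We view $\Lambda_W$ inside $D$, so that $\Phi$ acts on it as $\sigma$. Let $\cE$ and $\cR$ be the images of $\Lambda_k$ and $R_k$ in $\bar D$. Let
\[
A\subset B\subset\Lambda_k
\]
be the preimages of $0$ and of $\cF$. The space $\cE$ is orthogonal to $\cF$ and $\cC$. As $\cF$ is isotropic, we have $B\subset R_k$. Saturation and Dieudonn\'e theory give $A\cap\bar\Lambda=0$, so $A$ vanishes if it is stable under $\sigma$. By (D3) and (D4),
\begin{equation}\label{eq:tangent}
\dim T_zZ_k=\dim\,(\cE+\cF)^\perp/\cF=m+\dim B .
\end{equation}
Let $\Sigma'\subset\Sigma\subset Z_k$ be the closed subsets where $A\ne0$ and where $B\neq0$, respectively.
\end{notation}

\begin{remark}\label{rem:horizontal}
Let $Y\subset Z_k$ be a locally closed subscheme, and let $\cM\subset\VdR|_Y$ be a horizontal subbundle containing $\cF$. By (D3), the tangent spaces of $Y$ embed in $\mathrm{Hom}(\cF,\cM/\cF)$, and so have dimension at most $\operatorname{rank}\cM-1$.
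\end{remark}

\subsection{The singular and non-ordinary loci}

\begin{lemma}\label{lem:AB}
\leavevmode
\begin{enumerate}
\item The preimage of $\cC$ in $\Lambda_k$ is $\sigma B$. If $B\neq0$, then $\cF\subset\cR$ and $\dim B=\dim A+1$.
\item If $A=0$ and $u\in\Lambda_W$ lifts a generator of $\cF$, then $Q(u)\in pW^\times$.
\item If $q=0$, then $B=0$.
\item If $s\le1$, then $B\ne0$.
\item If $x$ is not supersingular, then $\Lambda_k\oplus\cF\oplus\cC\to\bar D$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\Phi$ carries $pD+p\Phi^{-1}D$ onto $p\Phi D+pD$, which gives the first claim. In particular $A\subset\sigma B$. If $A=B$, it follows that $A$ is $\sigma$-stable, so that $B=0$. Thus a non-zero $B$ maps onto $\cF$.

(2) Write $u=\alpha e+pv+p\beta f$, with $\alpha\in W^\times$, $v\in D^0$ and $\beta\in W$. Then $Q(u)=p\alpha\beta+p^2Q(v)$. If $p\mid\beta$, then $p^{-1}u\in\Phi^{-1}D$, so $\sigma u\in pD$, and $\sigma\bar u$ is a non-zero element of $A$.

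(3) Suppose that $q=0$ and $B\neq0$, and let $u\in\Lambda_W$ lift a generator of $\cF$. For $y\in\Lambda_W\cap pD$, the classes of $u$ and $y$ lie in $R_k$, so $[u,y]\in p^2W$. Thus $p^{-1}y\in D$ reduces into $\cF^\perp$. By (D1) it lies in $\Phi^{-1}D$, so $\sigma y\in pD$. Hence $A$ is $\sigma$-stable, and $A=0$. Now (2) contradicts $q=0$.

(4) If $B=0$, then $\cR+\cF$ and $\cE+\cF$ are mutually orthogonal of dimensions $t+1$ and $r+1$. So $r+t+2\le n+2$, that is, $s\geq2$.

(5) By (D1), the negative slopes of $D$ add up to $-1$. The Newton--Hodge decomposition~\cite[1.6.1]{Katz} therefore gives a slope decomposition $D=D_{<0}\oplus D_0\oplus D_{>0}$, with $\cC\subset\bar D_{<0}$, $\cF\subset\bar D_{>0}$ and $D_0=W\otimes D^{\Phi=1}$. Finally, $\Lambda_p$ is a direct summand of $D^{\Phi=1}$.
\end{proof}

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}
\item Outside $\Sigma$, the scheme $Z$ is smooth over $\Z_{(p)}$ of relative dimension $m$.
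\item We have $\dim\Sigma\le t-1$ and $\dim\Sigma'\le t-2$.
\item The non-ordinary locus of $Z_k$ has dimension at most $\max(m-1,t)$.
\item $Z_W$ is regular at every point outside $\Sigma'$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (D4), the complete local ring of $Z_W$ at $z$ has the form
\begin{equation}\label{eq:ring}
\widehat\cO_z=W[[x_1,\dots,x_n]]/(f_1,\dots,f_r).
\end{equation}
So (1) follows from \eqref{eq:tangent} and the Jacobian criterion.

For (2), let $Y\subset\Sigma$ be a smooth irreducible locally closed subvariety on which $\dim A$ is constant. Over $Y$, the spaces $\cR$ form a horizontal subbundle of rank $t-\dim A$, which contains $\cF$ by Lemma~\ref{lem:AB}(1). Remark~\ref{rem:horizontal} gives $\dim Y\le t-1-\dim A$.

For (3), it now suffices to bound a smooth irreducible non-ordinary $Y$ disjoint from $\Sigma$. By Lemma~\ref{lem:AB}(1), $\cE\oplus\cC$ is a subbundle of rank $r+1$ over $Y$. Its orthogonal complement is horizontal and contains $\cF$. So the tangent spaces of $Y$ embed in $\mathrm{Hom}(\cF,(\cE+\cC+\cF)^\perp/\cF)$. If $\cF\not\subset\cE\oplus\cC$ at some point, this gives $\dim Y\le m-1$. Otherwise $\cF$ lies everywhere in $\rad(\cE\oplus\cC)=\cR\oplus\cC$. This bundle is horizontal of rank $t+1$, so $\dim Y\le t$.

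For (4), we may take $z\in\Sigma\smallsetminus\Sigma'$. Let $u$ be as in Lemma~\ref{lem:AB}(2). Suppose that $z$ lifts to $W/p^2$. The Hodge line of the lift is generated by an isotropic $y\in D/p^2D$ that is orthogonal to $u$ and congruent to $u$ mod $p$. Then $Q(u)\equiv Q(u-y)\equiv0 \bmod p^2$, a contradiction. So $\widehat\cO_z$ has no quotient $W/p^2$, which means that $p$ lies in the square of its maximal ideal. By \eqref{eq:tangent} its embedding dimension is $m+1$, and by \eqref{eq:ring} its dimension is at least $m+1$.
\end{proof}

\begin{corollary}\label{cor:local}
If $s\ge1$, then $Z$ is a local complete intersection satisfying \textup{(P1)}. If $s\ge2$, then $Z_k$ is reduced and $\Sigma$ is nowhere dense. If $s\ge3$, then $Z_k$ is normal and its ordinary locus $Z_k^\ord$ is dense.
\end{corollary}
\begin{proof}
We have $\dim\Sigma\le m+1-s$ and $\dim\Sigma'\le m-s$. For $s\ge1$ this gives $\dim Z_k\le m$, so that $p,f_1,\dots,f_r$ is a regular sequence in \eqref{eq:ring}. Thus $Z$ is a flat local complete intersection, and $Z_k$ has pure dimension $m$. The remaining claims follow from Proposition~\ref{prop:local} and Serre's criteria.
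\end{proof}

\subsection{A parity argument}\label{sec:parity}

In this subsection we assume that $Z_\Q\ne\emptyset$ and $s\in\{0,2\}$, and we embed $\Lambda_p$ in $N$ as in Lemma~\ref{lem:lattice}.

\begin{notation}
The dimension $r-t$ of $\bar\Lambda/R$ has the parity of $n$, which is even when $p=2$. So the bilinear form on $\bar\Lambda/R$ is perfect, and $\Lambda_p=\Lambda_0\perp\Lambda_1$ with $\Lambda_0$ self-dual and $\bar\Lambda_1=R$. Write $N=\Lambda_0\perp N'$ and $D=\Lambda_{0,W}\perp D'$. The space $\bar N'$ has dimension $2t+s$ and is Witt equivalent to $\bar L/R$. It is therefore hyperbolic if $s=0$. If $s=2$, then $\bar N'$ and $\bar L/R$ are hyperbolic exactly when $\Lambda$ is split.
\end{notation}

\begin{lemma}\label{lem:parity}
Suppose that $u\in D'$ lifts a generator of $\cF$ and has $Q(u)\in pW^\times$. Let $\tau$ be the reflection in $u$. Then $\Psi=\Phi\tau$ is a $\sigma$-linear automorphism of $D'$ carrying $\cF$ to $\cC$. It interchanges the two families of Lagrangians in $\bar D'$ if and only if $\bar N'$ is hyperbolic.
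\end{lemma}
\begin{proof}
We have $u=\alpha e+pv+p\beta f$ with $\alpha,\beta\in W^\times$. The formula $\tau(y)=y-[y,u]Q(u)^{-1}u$ shows that $\tau$ preserves $We\oplus D^0\oplus Wpf$ and takes $f$ into $\Phi^{-1}D$. Thus $\tau D\subset\Phi^{-1}D$, with equality since both are self-dual. Moreover, $\Psi u=-\Phi u\in p\Phi D+pD$, so $\Psi\cF=\cC$.

By Witt's theorem, the isometry in (D1) can be chosen to respect $\Lambda_0$. This replaces $b$ by $g^{-1}b\sigma(g)$ for an isometry $g$, and so now $b\in\SO(N')(W[1/p])$. Hence $\Psi$ is the composite of $\sigma$ with an improper isometry of $W\otimes N'$. An improper isometry interchanges the two families, and $\sigma$ preserves them exactly when $\bar N'$ is hyperbolic.
\end{proof}

\begin{proposition}\label{prop:parity}
\leavevmode
\begin{enumerate}
\item If $s=2$ and $\Lambda$ is split, every point of $Z_k\smallsetminus\Sigma$ is ordinary.
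\item If $s=2$ and $\Lambda$ is not split, every point of $Z_k\smallsetminus\Sigma$ is supersingular. At such a point, $(D')^{\Phi=1}$ contains a lattice $M\supset\Lambda_1$ of rank $2t+2$ that is self-dual for $Q/p$.
\item If $s=0$, then $\Sigma'=Z_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $s=2$ and $B=0$. Then $\Lambda_W$ is a direct summand of $D$, and a generator of $\cF$ lifts to some $u\in\Lambda_W^\perp$. Since $\cF\not\subset\cE$, we have $[u,\Lambda_W^\perp]=W$. We can therefore adjust $u$ by $p\Lambda_W^\perp$ so that $Q(u)\in pW^\times$. Then $\Psi$ fixes $\Lambda_1$, and so takes the Lagrangian $\cR+\cF$ to $\cR+\cC$. Exactly two Lagrangians contain $\cR$, one from each family.

If $\Lambda$ is split, Lemma~\ref{lem:parity} shows that $\cR+\cF\neq\cR+\cC$. So $[\cF,\cC]\ne0$, which proves (1). Otherwise $\cR+\cF=\cR+\cC$. The preimage $\widetilde M\subset D'$ of this Lagrangian is self-dual for $Q/p$ and is preserved by $\Psi$. It is also preserved by $\tau$, because it contains $u$. Thus $\Phi\widetilde M=\widetilde M$, and $M=\widetilde M^{\Phi=1}$ is as required in (2).

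Now let $s=0$, and suppose that $A=0$. By (2) and (4) of Lemma~\ref{lem:AB}, we can take $u\in\Lambda_{1,W}$. Since $[\Lambda_1,\Lambda_1]\subset p\Z_p$, the reflection $\tau$ preserves $\Lambda_{1,W}$. So $\Psi$ preserves the Lagrangian $\cR$, contrary to Lemma~\ref{lem:parity}.
\end{proof}

\section{Ordinary loci at arbitrary level}\label{sec:ord}

Let $U$ be a quadratic space over $\Q$ of signature $(m,2)$, with $m\ge1$. Let $H=\GSpin(U)$, let $\mathcal D$ be the space of oriented negative planes in $U_{\mathbb R}$, and let $\mathcal Q$ be the set of isotropic lines in $U_p=U\otimes\Q_p$.

\subsection{The canonical line}

\begin{construction}
For a neat compact open $\sK\subset H(\Af)$, the representation $C^+(U)$ gives an abelian scheme up to isogeny over the Shimura variety $\Sh_\sK(H)$. Let $X_\sK$ be the locus where it has good ordinary reduction, inside the rigid analytic space of $\Sh_\sK(H)_{\C_p}$. This is a quasi-compact open subspace, since it is the preimage of the corresponding locus under a finite map to a Siegel variety. For $\sK'$ open and normal in $\sK$, the map $X_{\sK'}\to X_\sK$ is a $\sK/\sK'$-torsor. Therefore
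\[
\pi_0(X)=\varprojlim\nolimits_\sK\pi_0(X_\sK)
\]
is a profinite set with a continuous action of $H(\Af)$, which we write on the left, and $\sK\backslash\pi_0(X)=\pi_0(X_\sK)$. The analogous limit $\pi_0(\Sh)$ is a torsor under $\Af^\times/\Q_{>0}\simeq\widehat\Z^\times$, on which $H(\Af)$ acts transitively through $\nu$~\cite[\S2]{Del71}.
\end{construction}

\begin{lemma}\label{lem:line}
At a point of $X_\sK$, identify the rational $p$-adic Tate module with $C^+(U_p)$ by means of a level structure. Then the Tate module of the multiplicative part of the $p$-divisible group is $J\cdot C^-(U_p)$ for a unique $J\in\mathcal Q$. The $\sK$-orbit of $J$ is constant on each connected component of $X_\sK$. At a point over a finite extension of $W[1/p]$, $J$ is the unique line in $U_p$ on which Galois acts by the cyclotomic character.
\end{lemma}
\begin{proof}
The multiplicative parts form a local subsystem on $X_\sK$, so it suffices to treat a point over a finite extension of $W[1/p]$. There Galois acts through $H(\Q_p)$, by the cyclotomic character on the multiplicative part and trivially on the quotient. The Zariski closure of its image is an extension of $\mathbb G_m$ by a unipotent group. A splitting gives a cocharacter of $H_{\Q_p}$ with weights $1$ and $0$ on $C^+(U_p)$, whose weight $1$ space is the multiplicative part.

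A cocharacter with weights $\pm a_i$ on $U_p$ has weights $c+\frac12\sum\pm a_i$ on $C^+(U_p)$, for a constant $c$. So in our case the non-zero weights on $U_p$ are $\pm1$, on a hyperbolic pair $e,f$, and the cocharacter is $z\mapsto zef+fe$. Its weight $1$ space is $eC^-(U_p)$, whose annihilator in $U_p$ is $J=\Q_pe$. The last claim follows from the weights on $U_p$.
\end{proof}

We thus have an $H(\Af)$-equivariant map
\begin{equation}\label{eq:map}
\pi_0(X)\to\pi_0(\Sh)\times\mathcal Q .
\end{equation}

\subsection{The ordinary tube of a special cycle}\label{sec:tube}

\subsubsection{}
Suppose that $Z_\Q\ne\emptyset$ and $m\ge1$. Fix an embedding $\Lambda_\Q\subset V$, and take $U=\Lambda_\Q^\perp$. Let $\Upsilon=\Upsilon_p\times\Upsilon^p$ be the set of $g\in G(\Af)$ with $\Lambda_\Q\cap gV_{\widehat\Z}=\Lambda$. Then $Z(\C)=H(\Q)\backslash\mathcal D\times\Upsilon/K$, and
\begin{equation}\label{eq:generic}
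Z_\Q=\bigsqcup_{g\in H(\Af)\backslash\Upsilon/K}\Sh_{\sK_g}(H),\qquad \sK_g=H(\Af)\cap gKg^{-1};
\end{equation}
compare~\cite[\S2.3]{HM}. For $g\in\Upsilon$, set $N_g=g_pN$ and $L_g=U_p\cap N_g$. Let $\Omega_g\subset\mathcal Q$ be the set of lines spanned by an isotropic $e\in L_g$ with $[e,L_g]=\Z_p$. The last condition says exactly that $\bar e\notin\bar\Lambda$ in $\bar N_g$.

\begin{proposition}\label{prop:tube}
A point of $\Sh_{\sK_g}(H)(\C_p)$ specializes to a point of $Z_k^\ord$ if and only if it lies in $X_{\sK_g}$ and its line $J$ lies in $\Omega_g$. Consequently, $\pi_0(Z_k^\ord)$ is the disjoint union over $g$ of the sets of components of $X_{\sK_g}$ on which $J\in\Omega_g$.
\end{proposition}
\begin{proof}
As $C(V)$ is a free left $C^+(U)$-module, the pullback of $\cA$ is isogenous to a power of the abelian scheme above. Since $\mathcal Z_K(\Lambda)$ is finite over a Siegel moduli space, $X_{\sK_g}$ consists of the points that specialize to ordinary points of $\mathcal Z_K(\Lambda)$. Saturation away from $p$ is preserved under specialization, so it remains to test saturation at $p$.

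Let $e$ generate $J\cap N_g$, and complete it to a hyperbolic pair $e,f$ in $N_g$, with complement $N^0$. The Tate module of $\cA$ is $T=C(N_g)=eT\oplus fT$, and its multiplicative part is $eT$. Over $k$, the $p$-divisible group is the product of its multiplicative and \'etale parts. So $\lambda\in\Lambda$ becomes divisible by $p$ in the special fiber if and only if it is divisible by $p$ on $eT\oplus T/eT$.

Since $[\lambda,e]=0$, we have $\lambda=ae+\lambda^0$ with $\lambda^0\in N^0$. Here $e$ acts as zero on $eT\oplus T/eT$, while $\lambda^0$ preserves $eT$ and $fT$. So the condition is that $\lambda^0\in pN_g$, that is, $\bar\lambda\in\F_p\bar e$. Therefore $\Lambda$ stays saturated exactly when $\bar e\notin\bar\Lambda$.

Finally, $Z$ is smooth along $Z_k^\ord$ by Lemma~\ref{lem:AB}(5) and Proposition~\ref{prop:local}(1). So $Z_k^\ord$ and its tube have the same connected components.
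\end{proof}

\subsection{Monodromy, after Chai and Hida}

\begin{lemma}\label{lem:base}
If $U_p$ is isotropic, there is a compact open $\sK_p^\circ\subset H(\Q_p)$ such that $\pi_0(X_\sK)\to\pi_0(\Sh_\sK(H)_\C)$ is bijective for $\sK=\sK_p^\circ\sK^p$, with $\sK^p$ ranging over a cofinal set.
\end{lemma}
\begin{proof}
Multiplying the form on $U$ by $p$ changes none of $C^+(U)$, $H$, $\mathcal D$ and $X_\sK$. (This rescaling is also used in~\cite[\S7.2]{HZ}.) We may therefore assume that $U_p$ contains a hyperbolic pair and a vector of unit norm orthogonal to it. Let $L$ be a maximal lattice in $U_p$ containing these three vectors. Then $\dim\bar L/\rad\bar L\geq3$.

We build an auxiliary special cycle. By approximating coefficients, choose a positive definite $\Z$-lattice $\Lambda$ with $\Lambda_p=(L,-Q)$, and set $V=U\perp\Lambda_\Q$. The lattice
\[
N=\{(x,y)\in L^\vee\oplus L^\vee: x-y\in L\}\subset V\otimes\Q_p
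\]
is self-dual, and contains $L$ and $\Lambda_p$ as direct summands. Choose $V_\Z$ with completion $N$ at $p$ and with $V_\Z\cap\Lambda_\Q=\Lambda$. The resulting cycle $Z$ has $s\ge3$, and $\Lambda$ is maximal at $p$.

Let $\sK=H(\Af)\cap K$, and let $Z^1$ be the closure of $\Sh_\sK(H)$ in $Z$. By Remark~\ref{rem:maximal} and Corollary~\ref{cor:local}, $Z^1$ is the normalization of a Siegel moduli space in $\Sh_\sK(H)$, and $Z^1_k$ is normal with dense ordinary locus. By~\cite[Corollary 4.1.11]{MP19}, when such a model has geometrically reduced special fiber, the connected components of its two geometric fibers are in bijection. Thus $\pi_0(Z_k^{1,\ord})=\pi_0(\Sh_\sK(H)_\C)$. Since $Z^1$ is finite over $\cS_K$, the tube of $Z_k^{1,\ord}$ is all of $X_\sK$.
\end{proof}

\begin{theorem}\label{thm:monodromy}
The map \eqref{eq:map} is a bijection.
\end{theorem}
\begin{proof}
If $U_p$ is anisotropic, both sides are empty. Otherwise $H(\Af)$ acts transitively on the target, because $\Spin(U)(\Q_p)$ is transitive on $\mathcal Q$. It is therefore enough to show that one fiber is a single point.

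\emph{Step 1: a CM point.} By weak approximation on the Grassmannian, choose a negative definite plane $E\subset U$ with $E\otimes\Q_p$ hyperbolic. Let $M\subset\Spin(U)$ be the preimage of $\SO(E)\times\SO(E^\perp)$. An orientation of $E$ gives a point $[E,1]$ at infinite level that is fixed by $M(\Q)\subset H(\Af)$. Its abelian variety is isogenous to a power of an elliptic curve with complex multiplication by $C^+(E)$. Since $p$ splits in this field, the reduction is ordinary. The multiplicative part is cut out by an idempotent of $C^+(E)\otimes\Q_p$, so the line $J$ lies in $E\otimes\Q_p$.

Let $c\in\pi_0(X)$ be the component of this point, and let $\Pi$ be the fiber of \eqref{eq:map} containing $c$. The stabilizer of $J$ in $\Spin(U)(\Q_p)$ is $\mathsf P=\mathsf U\rtimes M(\Q_p)$, where $\mathsf U\simeq\Q_p^m$ is its unipotent radical. The group $\mathsf P\times\Spin(U)(\Af^p)$ acts on $\Pi$.

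\emph{Step 2: a compact transitive group.} By Lemma~\ref{lem:base} and compactness, any two points of $\Pi$ differ by an element of $\sK_p^\circ$. This element fixes $J$ and a point of $\pi_0(\Sh)$, so it has spinor norm $1$. Thus the compact group $\Gamma=\mathsf P\cap\sK_p^\circ$ acts transitively on $\Pi$.

\emph{Step 3: the primes away from $p$.} Let $S$ be the finite set consisting of $p$ and the primes where $U$ is anisotropic. For $\ell\notin S$, the group $\Spin(U)(\Q_\ell)$ is generated by unipotent subgroups, and so has no non-trivial finite quotient~\cite[\S7.2]{PR}. It therefore acts trivially on the finite sets $\Gamma'\backslash\Pi$, for $\Gamma'\subset\Gamma$ open, and hence on their limit $\Pi$. By continuity, $\Spin(U)(\Af^S)$ acts trivially on $\Pi$.

\emph{Step 4: the Levi subgroup.} By Steps 1 and 3, the image of $M(\Q)$ in $\prod_{\ell\in S}M(\Q_\ell)$ fixes $c$. This image is dense. Indeed, $M$ is the centralizer of a torus in a simply connected group, so it is connected with simply connected derived group. The torus $M/M^{\mathrm{der}}$ has dimension at most $2$, so it is rational~\cite[\S4.9]{Vos} and satisfies weak approximation. The Hasse principle and weak approximation for $M^{\mathrm{der}}$~\cite[Theorems 6.6 and 7.8]{PR} then give weak approximation for $M$. Since the stabilizer of $c$ is closed, $M(\Q_p)$ fixes $c$.

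\emph{Step 5: the unipotent radical.} Choose a $\Z_p$-lattice $\mathsf U_0\subset\mathsf U$ with $\Gamma\subset\mathsf U_0M(\Q_p)$. Then $\Pi=\mathsf U_0c$ by Steps 2 and 4. The stabilizer $\mathsf U_c$ of $c$ in $\mathsf U$ is closed, hence a $\Z_p$-submodule, and $\mathsf U=\mathsf U_0+\mathsf U_c$. So $\mathsf U/\mathsf U_c$ is a $\Z_p$-module that is both divisible and finitely generated. It vanishes, and $\Pi=\{c\}$.
\end{proof}

\section{Components of special cycles}\label{sec:main}

Until the proof of Theorem~\ref{thm:main}, we assume that $Z_\Q\ne\emptyset$ and $m\ge1$, and we use the notation of \S\ref{sec:tube}.

\subsection{Ordinary components}

\begin{proposition}\label{prop:count}
The map $\pi_0(Z_k^\ord)\to\pi_0(Z_{\overline\Q})$ is bijective if $s\ge3$. If $s=2$ and $\Lambda$ is split, each of its fibers has two elements.
\end{proposition}
\begin{proof}
Fix $g\in\Upsilon$, and drop it from the notation. The stabilizer in $\sK$ of a point of $\pi_0(\Sh)$ is the kernel of $\nu$. By Proposition~\ref{prop:tube} and Theorem~\ref{thm:monodromy}, we must count the orbits on $\Omega$ of $\sK_p^1=\ker(\nu|_{\sK_p})$.

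In both cases $\bar L/R$ is isotropic, and by Hensel's lemma each of its isotropic lines lifts to an element of $\Omega$. A generator $e$ of such an element extends to a hyperbolic pair $e,f$ in $L$. For $z\in\Z_p^\times$, the element $zef+fe\in\sK_p$ fixes the line of $e$ and has spinor norm $z$. So $\sK_p^1$ and $\sK_p$ have the same orbits.

Let $\mathsf O$ be the group of isometries of $N$ fixing $\Lambda$ pointwise. The image of $\sK_p$ in $\mathsf O$ is the subgroup of proper isometries. For each $e$ as above, $\Lambda_p\perp\Z_pe$ is a direct summand of $N$. So $\mathsf O$ is transitive on $\Omega$ by Witt's theorem, and $\sK_p$ has at most two orbits.

If $s\ge3$, there is a vector of unit norm in $L$ orthogonal to $e$ and $f$. Its reflection is an improper element of $\mathsf O$ fixing $e$, so there is one orbit. If $s=2$, then $\sK_p\subset C^+(L)^\times$ acts on the plane $\bar L/R$ through $C^+(\bar L/R)^\times$. It therefore fixes both isotropic lines of this plane, and there are two orbits.
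\end{proof}

\subsection{Crossings and supersingular components}

\begin{lemma}\label{lem:points}
Let $s=2$. Every component of $Z_{\overline\Q}$ has a point that specializes into $Z_k$. If $q\neq0$, it has one that specializes into $\Sigma\smallsetminus\Sigma'$.
\end{lemma}
\begin{proof}
The component is the image of $\mathcal D^+\times\{g\}$, for some $g\in\Upsilon$ and some component $\mathcal D^+$ of $\mathcal D$. We choose a direct summand of rank $2$ in $L_g$. For the first claim, take a self-dual one. For the second, use Lemma~\ref{lem:lattice} to take the span of vectors $v,y$ with $Q(v)\in\Z_p^\times$, $\bar y\in R$ and $Q(y)\in p\Z_p^\times$. By weak approximation, there is a negative definite plane $E\subset U$ such that $(E\otimes\Q_p)\cap L_g$ is congruent to this summand mod $p^2$. Orient it so that it lies in $\mathcal D^+$.

The CM point $[E,g]$ has lattice of special endomorphisms $\Lambda^\sharp=E^\perp\cap gV_{\widehat\Z}$. This has rank $n$ and contains $\Lambda$ as a direct summand. By Lemma~\ref{lem:lattice} and Remark~\ref{rem:maximal}, it is maximal at $p$. CM abelian varieties have potentially good reduction, so the point specializes into ${}^\circ\mathcal Z_K(\Lambda^\sharp)$, and hence into $Z$.

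In the second case, the invariants of $\Lambda^\sharp$ are $R^\sharp=\F_p\bar y\subset R$ and $s^\sharp=1$. By (1) and (4) of Lemma~\ref{lem:AB}, we have $B^\sharp=k\bar y$ and $A^\sharp=0$. Intersecting with $\Lambda_k$ gives $B\ne0$ and $A=0$.
\end{proof}

\begin{lemma}\label{lem:crossing}
If $s=2$, every point of $\Sigma\smallsetminus\Sigma'$ lies on at least two irreducible components of $Z_k$.
\end{lemma}
\begin{proof}
We use the notation of \S\ref{sec:parity}, and work on the reduced scheme $Y=Z_k\smallsetminus\Sigma'$. The bundle $\VdR$ comes from an $\SO(N)$-torsor. The frames respecting $\Lambda_0$ form an $\SO(N')$-torsor, so the two families of Lagrangians in $\Lambda_0^\perp\subset\VdR$ are globally defined over $Y$.

Let $\cM^\pm$ be the Lagrangians in these families that contain the subbundle $\cR$. They are horizontal, because $\cR$ is horizontal and an orthogonal connection on a self-dual plane bundle preserves its isotropic lines. Let $Y^\pm\subset Y$ be the closed subscheme where $\cF\subset\cM^\pm$. Every point of $Y$ lies in $Y^+$ or $Y^-$. By Remark~\ref{rem:horizontal}, their tangent spaces have dimension at most $t=m$.

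If $z$ lies on just one irreducible component, then $Y$ coincides with $Y^+$ or $Y^-$ near $z$. So $\dim T_zY\le m$, and $z\notin\Sigma$ by \eqref{eq:tangent}.
\end{proof}

\begin{lemma}\label{lem:unbounded}
Suppose that $Z_k$ is non-empty and supersingular. Then the ratio of its number of irreducible components to $|\pi_0(Z_{\overline\Q})|$ tends to infinity as the level shrinks through open normal subgroups $K'\subset K^p$.
\end{lemma}
\begin{proof}
Let $Y$ be a smooth dense open subset of a reduced irreducible component. The geometric generic fiber of $\cA|_Y$ is isogenous to a constant abelian variety~\cite[Theorem 4.2]{Oort}. So the monodromy group $\Delta\subset K^p$ of $Y$ is finite, and at level $K'$ at least $[K^p:K']/|\Delta|$ irreducible components lie over $Y$. On the other hand, the monodromy groups $\Delta_i\subset K^p$ of the components of $Z_\C$ are infinite, since $m\ge1$. So the complex fiber at level $K'$ has $\sum_i[K^p:K'\Delta_i]=o([K^p:K'])$ components.
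\end{proof}

\subsubsection{}\label{uniformization}
For $p$ odd, we recall the uniformization of Howard and Pappas~\cite[\S\S6--7]{HP}. The special quasi-endomorphisms of a supersingular point form a positive definite space $V'$ with $V'\otimes\Af^p\simeq V\otimes\Af^p$. Let $G'=\GSpin(V')$. The supersingular locus of $\cS_{K,k}$ is
\[
G'(\Q)\backslash\RZ\times G(\Af^p)/K^p,\qquad \RZ=\bigsqcup\nolimits_{i\in\Z}\RZ^i,
\]
where $G'(\Q_p)$ acts on $\RZ$ and shifts $i$ by the valuation of $\nu$. Each point $y\in\RZ(k)$ has a lattice $T_y\subset V'_p$ of special endomorphisms. Call $T\subset V'_p$ a \textbf{vertex lattice} if $pT^\vee\subset T\subset T^\vee$. For such a $T$, the locus in $\RZ^i$ where $T_y\supset T$ is closed and irreducible, and $T_y=T$ on a dense open subset of it.

\begin{proposition}\label{prop:nonsplit}
If $p$ is odd, $s=2$, $\Lambda$ is not split and $q\ne0$, then \textup{(P3)} holds.
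\end{proposition}
\begin{proof}
By Proposition~\ref{prop:parity} and Lemma~\ref{lem:points}, $Z_k$ is supersingular and non-empty. Fix an embedding $\Lambda\subset V'$, and let $U'=\Lambda^\perp$ and $H'=\GSpin(U')$. By Witt's theorem, we may assume that it agrees with $\Lambda\subset V$ over $\Af^p$, and then
\[
Z(k)=H'(\Q)\backslash\RZ(\Lambda)(k)\times\Upsilon^p/K^p .
\]
Here $\RZ(\Lambda)$ is the locus where $\Lambda_p$ is a direct summand of $T_y$. For a vertex lattice $T$ having $\Lambda_p$ as a direct summand, let $Y_T^i\subset\RZ(\Lambda)\cap\RZ^i$ be the locus where $T_y\supset T$. It is non-empty and irreducible.

Let $\mathcal T$ be the set of such lattices of the form $\Lambda_0\perp M$, with $M$ self-dual for $Q/p$. By Proposition~\ref{prop:parity}(2), the sets $Y^i=\bigcup_{T\in\mathcal T}Y_T^i$ account for all points of the dense subset $Z_k\smallsetminus\Sigma$. We claim that each $Y^i$ is connected.

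Join two elements of $\mathcal T$ by an edge if their sum is a vertex lattice with $\Lambda_p$ as a direct summand. The corresponding sets $Y_T^i$ then meet, so it suffices to show that this graph is connected. Fix $T=\Lambda_0\perp M\in\mathcal T$, and give $M$ the form $Q/p$. The lattice $M\cap U'_p$ has rank $t+2$. By Lemma~\ref{lem:lattice}, applied to $\Lambda_1\subset M$, the radical of its reduction is $\rad(R,q)$, which has dimension at most $t-1$. So $M\cap U'_p$ contains a hyperbolic pair $e,f$ for $Q/p$.

All self-dual lattices in a given space are isometric. Witt's theorem and the reflection in $e+f$ therefore show that $\SO(U'_p)$ is transitive on $\mathcal T$. Let $a\in\SO(U'_p)$ send $e,f$ to $pe,p^{-1}f$ and fix their orthogonal complement. Then $T+aT=T+\Z_pp^{-1}f$ is a vertex lattice with $\Lambda_p$ as a direct summand. Hence the stabilizer of the connected component of $T$ in the graph is an open subgroup containing $a$, and in fact the whole torus $\SO(\Q_pe+\Q_pf)$. Conjugating by powers of $a$, we see that it contains the unipotent radicals of the stabilizers of $\Q_pe$ and $\Q_pf$. These generate the kernel of the spinor norm~\cite[\S7.2]{PR}, and the torus realizes every spinor norm. So the stabilizer is $\SO(U'_p)$, which proves the claim.

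It follows that $\pi_0(Z_k)$ is a quotient of $H'(\Q)\backslash\Z\times\Upsilon^p/K^p$. As $U'_p$ is isotropic, $\Spin(U')(\Q)$ is dense in $\Spin(U')(\Af^p)$ by strong approximation. Also $\nu(H'(\Q))=\Q_{>0}$. The double quotient therefore has cardinality
\[
\sum_{g\in H(\Af^p)\backslash\Upsilon^p/K^p}[\widehat\Z^{p,\times}:\nu(\sK_g^p)],
\]
which is at most $|\pi_0(Z_{\overline\Q})|$ by \eqref{eq:generic}. The map in (P3) is surjective by Lemma~\ref{lem:points}, so it is bijective.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
We have $s\ge0$ by Lemma~\ref{lem:lattice}. For $s\geq1$, Corollary~\ref{cor:local} shows that $Z$ is a normal flat local complete intersection. For $s=0$, Propositions~\ref{prop:parity}(3) and~\ref{prop:local}(2) give $\dim Z_k\le t-2=m$, so $Z$ is again a flat local complete intersection by \eqref{eq:ring}.

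Assertion (1) follows from Corollary~\ref{cor:local} and Lemmas~\ref{lem:AB}(3), \ref{lem:points} and~\ref{lem:crossing}.

In the situation of (2), $Z_k^\ord$ is smooth, and is dense by Proposition~\ref{prop:parity}(1). So Proposition~\ref{prop:count} gives the number of irreducible components. They are disjoint if $q=0$, since $Z_k$ is then smooth. If $q\ne0$, they meet by Lemmas~\ref{lem:points} and~\ref{lem:crossing}.

In the situation of (3), $Z_k$ is supersingular by Proposition~\ref{prop:parity}(2) and by (4) and (5) of Lemma~\ref{lem:AB}. The other claims are Lemma~\ref{lem:unbounded} and Proposition~\ref{prop:nonsplit}.

For (4), Lemma~\ref{lem:AB}(4) and \eqref{eq:tangent} show that every tangent space of the $m$-dimensional scheme $Z_k$ has dimension greater than $m$. So $Z_k$ is nowhere reduced. If $s=0$, then $\dim B\ge2$ everywhere, so $Z_W$ is regular at no closed point of $Z_k$. The regular locus is open, so $Z_W$ is not regular at the generic points of $Z_k$, which have codimension one.
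\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $s\ge3$, so that $m\geq1$. Corollary~\ref{cor:local} gives (P1) and (P2), and shows that $\pi_0(Z_k^\ord)=\pi_0(Z_k)$. If $Z_\Q$ is empty, then so is $Z$, by flatness. Otherwise (P3) follows from Proposition~\ref{prop:count}.

If $t=0$, then $\Sigma=\emptyset$ and $Z$ is smooth of relative dimension $m$. The only case left with $Z\neq\emptyset$ is $m=0$. Then $Z$ is \'etale and $Z_\Q$ consists of CM points. These all specialize into $Z_k$ by Remark~\ref{rem:maximal}, which gives (P3).

(2) Suppose that (P2) and (P3) hold. Then $Z_k$ has a point with tangent space of dimension $m$, so $s\ge2$ by Lemma~\ref{lem:AB}(4). It remains to consider $s=2$ and $m=t\ge1$. Together, (P2) and (P3) say that just one irreducible component of $Z_k$ lies over each component of $Z_{\overline\Q}$. By Theorem~\ref{thm:boundary}, at some level at least two lie over the same component. This persists at every smaller level, as the transition maps are finite \'etale.

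(3) The first claim holds because $t\le r$. For the second, note that $N$ has Witt index at least $n/2\ge n-r$. So $N$ is the orthogonal sum of $n-r$ hyperbolic planes, one further self-dual plane, and a self-dual lattice $\Lambda_0$ of rank $2r-n$. Let $I$ be a Lagrangian direct summand of the sum of the $n-r$ hyperbolic planes. By weak approximation, there is a positive definite direct summand $\Lambda\subset V_\Z$ with $\Lambda_p$ congruent to $I\perp\Lambda_0$ mod $p^2$. It has rank $r$, and $Z_\Q\ne\emptyset$, $s=2$ and $q=0$. So $Z$ is smooth, and (P3) fails by (2).
\end{proof}

\begin{remark}\label{rem:P3}
Let $p$ be odd, $Z_\Q\ne\emptyset$ and $r\le n-1$. If $s\le1$, the homomorphism $C^+(L_g)\to C^+(\bar L_g/R)=\F_p$ shows that $\nu(\sK_{g,p})$ consists of squares. Inertia at $p$ acts on $\pi_0(\Sh)$ by translations through all of $\Z_p^\times$, so it has no fixed point on $\pi_0(Z_{\overline\Q})$. There is thus no Galois equivariant bijection as in (P3). Combining this with Theorems~\ref{thm:main} and~\ref{thm:boundary}, we find that (P3) holds at all levels $K^p$ if and only if either $s\ge3$, or $s=2$ and $q\ne0$.
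\end{remark}

\subsection{Application to lattice polarized K3 surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Write $\mathsf M=\mathsf M_{P,h,\Z_{(p)}}$ and $h^2=2d$. The proofs of (1) and (5) of Lemma~\ref{lem:AB}, and of (1)--(3) of Proposition~\ref{prop:local}, need only the bilinear form, provided that $R$ is taken to be the kernel of the bilinear form mod $p$. By~\cite{Del81} and~\cite[\S1]{Og79}, the facts that they use hold for the deformation space of a K3 surface, with $n=20$, $D=H^2_{\mathrm{cris}}(1)$, and line bundles in place of special endomorphisms. So $\mathsf M$ is smooth over $\Z_{(p)}$ at its ordinary points, and its non-ordinary locus has dimension at most $\max(19-\rho,\ell_p(P))=19-\rho$. Every component of $\mathsf M_k$ has dimension at least $20-\rho$. Removing the non-ordinary locus from the special fiber therefore leaves a smooth, fiberwise dense open substack $\mathsf M'\subset\mathsf M$.

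We use the period map of~\cite{MP15,KMP}, in the form given in~\cite[\S5.7]{Mad}. There are a lattice $V_\Z$ of signature $(20,2)$, self-dual at $p$, and a lattice $\Z\delta$ of rank one with the following properties. A finite \'etale cover of the smooth locus of the moduli of primitively polarized K3 surfaces of degree $2d$ is open in $\mathcal Z_K(\Z\delta)$. In characteristic $0$, primitive Betti and $p$-adic cohomology are identified, up to the sign of the form, with the orthogonal complement of $\delta$.

Pull this cover back to $\mathsf M'_\cO$, for a large finite extension $\cO$ of $W$, and let $\mathsf N$ be a connected component of the result. It is smooth over $\cO$, and we may assume that its generic fiber is geometrically connected. For the first assertion, it suffices to show that $\mathsf N_k$ is irreducible or empty.

Over $\mathsf N_\C$, let $\Lambda$ be the saturation of the lattice of special endomorphisms spanned by $\delta$ and by $h^\perp\subset P$. It has rank $\rho$, and its orthogonal complement is $P^\perp\subset H^2$. By Lemma~\ref{lem:lattice} we have $t\le\ell_p(P^\perp)=\ell_p(P)$, so $s\ge3$. After enlarging $\cO$, and using the normality of $\mathsf N$, we get a separated quasi-finite map
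\[
j:\mathsf N\to\mathcal Z_K(\Lambda)_\cO .
\]
On complex fibers, $j$ is an injective map between smooth varieties of dimension $20-\rho$, and it lands in $Z$.

We check that $j(y)\in Z$ for $y\in\mathsf N(k)$ as well. All line bundles extend to the canonical lift of an ordinary K3 surface~\cite[Proposition 1.8]{Nyg}, so this lift gives an $\cO$-point of $\mathsf N$ through $y$. By~\cite[Theorem C]{Tae}, the cohomology $H^2_{\text{\'et}}(\Z_p(1))$ of its generic fiber splits as $\Z_pe\oplus T\oplus\Z_pf$, where Galois acts on the summands by the cyclotomic character, trivially, and by the inverse cyclotomic character. By Galois equivariance, $e$ and $f$ are isotropic and orthogonal to $T\supset P$. Hence $e,f\in P^\perp\otimes\Z_p=L_g$, and $[e,f]$ is a unit. By the crystalline comparison theorem, $D[1/p]$ has slopes $\pm1$ at $j(y)$, so $j(y)$ is ordinary. By Lemma~\ref{lem:line} we have $J=\Q_pe\in\Omega_g$, and Proposition~\ref{prop:tube} gives $j(y)\in Z$.

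Since $Z_\cO$ is normal, Zariski's main theorem shows that $j$ is an open immersion into one of its connected components. By Theorem~\ref{thm:main}, that component has irreducible special fiber. This proves the first assertion.

If $\rho\le9$, then $\rho+\ell_p(P)\le18$ for every $p$. The primitive embedding of $P$ in the K3 lattice is unique up to isometry, and $P^\perp$ splits off a hyperbolic plane~\cite[1.14.4, 1.13.5]{Nik}. By the Torelli theorem, $\mathsf M_\C$ is then irreducible or empty; see~\cite[Proposition 5.6]{Dol}. The second assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} J.~Achter, S.~Casalaina-Martin, C.~Vial, \emph{Decomposition of the diagonal, intermediate Jacobians, and universal codimension-2 cycles in positive characteristic}, arXiv:2007.07470.

\bibitem{AGHM} F.~Andreatta, E.~Goren, B.~Howard, K.~Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. 187 (2018).

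\bibitem{BBV} D.~Bragg, E.~Brakkee, A.~V\'arilly-Alvarado, \emph{Moduli of lattice-polarized K3 surfaces and boundedness of Brauer groups}, arXiv:2510.11477.

\bibitem{Chai} C.-L.~Chai, \emph{Methods for $p$-adic monodromy}, J. Inst. Math. Jussieu 7 (2008).

\bibitem{Del71} P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, exp. 389 (1971).

\bibitem{Del81} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868 (1981).

\bibitem{Dol} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996).

\bibitem{HZ} Q.~He, R.~Zhou, \emph{On the basic locus of GSpin Shimura varieties with vertex stabilizer level}, arXiv:2505.08911.

\bibitem{Hida} H.~Hida, \emph{Irreducibility of the Igusa tower}, Acta Math. Sin. (Engl. Ser.) 25 (2009).

\bibitem{vHX} P.~van Hoften, L.~X.~Xiao, \emph{Monodromy and irreducibility of Igusa varieties}, arXiv:2102.09870.

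\bibitem{HM} B.~Howard, K.~Madapusi, \emph{Kudla's modularity conjecture on integral models of orthogonal Shimura varieties}, arXiv:2211.05108.

\bibitem{HMP} B.~Howard, K.~Madapusi Pera, \emph{Arithmetic of Borcherds products}, Ast\'erisque 421 (2020).

\bibitem{HP} B.~Howard, G.~Pappas, \emph{Rapoport--Zink spaces for spinor groups}, Compos. Math. 153 (2017).

\bibitem{Katz} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem{KM} N.~Katz, B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108 (1985).

\bibitem{KMP} W.~Kim, K.~Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016), and its erratum.

\bibitem{Kn} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem{KS} A.~Kret, S.~W.~Shin, \emph{$H^0$ of Igusa varieties via automorphic forms}, arXiv:2102.10690.

\bibitem{Lud} N.~Ludwig, \emph{Irreducibility of primitive special cycles in locally symmetric spaces of orthogonal type}, arXiv:2611.30782.

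\bibitem{Mad} K.~Madapusi, \emph{Connected components of special cycles on Shimura varieties}, arXiv:2505.02084.

\bibitem{MP15} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).

\bibitem{MP16} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. 152 (2016).

\bibitem{MP19} K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem{Nik} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{Nyg} N.~Nygaard, \emph{The Tate conjecture for ordinary K3 surfaces over finite fields}, Invent. Math. 74 (1983).

\bibitem{Og79} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).

\bibitem{Og01} A.~Ogus, \emph{Singularities of the height strata in the moduli of K3 surfaces}, Progr. Math. 195 (2001).

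\bibitem{Oort} F.~Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. 24 (1974).

\bibitem{PR} V.~Platonov, A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Tae} L.~Taelman, \emph{Ordinary K3 surfaces over a finite field}, arXiv:1711.09225.

\bibitem{Vos} V.~Voskresenski\u{\i}, \emph{Algebraic groups and their birational invariants}, Transl. Math. Monogr. 179, AMS, 1998.

\end{thebibliography}

\end{document}
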